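\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A saddle point approach to stationary second order\\
mean field games with density constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
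We give a short proof of the theorem of M\'esz\'aros and Silva on the existence of weak solutions of stationary second order Mean Field Games with the constraint $m\le 1$ and a power-like Hamiltonian of arbitrary growth. We take a saddle point of a convex-concave Lagrangian on a large ball, and check by comparison with the constant densities $0$ and $1$ that the ball is not an active constraint. The pressure and the complementarity condition are then read off a Jordan decomposition. All growth exponents are treated at once, without subdifferential calculus, constraint qualification or passage to the limit in an approximate system.
\end{abstract}

\section{Introduction}

Mean Field Games (MFG), due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe equilibria of a continuum of identical players. A Hamilton-Jacobi equation for the value function $u$ is coupled with a Fokker-Planck equation for the density $m$. Santambrogio \cite{San} proposed to model hard congestion by imposing $m\le 1$, which brings a new unknown, the pressure, into the system. The stationary second order problem was solved by M\'esz\'aros and Silva \cite{MS15}; for the first order evolutive one, see \cite{CMS}. The purpose of this paper is to simplify the proof of the existence theorem of \cite{MS15}.

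Let $\Om\subset\R^d$ ($d\ge2$) be a bounded open set with smooth boundary, outward normal $n$ and measure $|\Om|>1$. Fix $q>1$ and set
\[
q':=\frac{q}{q-1},\qquad H(\xi):=\frac1{q'}|\xi|^{q'},\qquad\text{so that}\quad \nabla H(\xi)=|\xi|^{\frac{2-q}{q-1}}\xi,\quad \nabla H(0)=0 .
\]
The coupling $f:\Om\times\R\to\R$ is continuous, non-decreasing in its second variable, and satisfies
\begin{equation}\label{M}
M:=\int_\Om\max_{0\le t\le1}|f(x,t)|\dd x<\infty .
\end{equation}
In \cite{MS15} the stronger property that $f$ is bounded on $\Om\times[0,1]$ is used tacitly. Without some such condition $f(\cdot,m)$ need not be integrable. We write $F(x,t):=\int_0^tf(x,s)\dd s$. The system to be solved is
\begin{equation}\label{MFG}\tag{$MFG_q$}
\left\{
\begin{array}{rcll}
-\Delta u+H(\nabla u)+\mu-p-\lambda&=&f(x,m)&\text{in }\Om,\\[3pt]
-\Delta m-\diver\big(m\nabla H(\nabla u)\big)&=&0&\text{in }\Om,\\[3pt]
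\nabla u\cdot n\ =\ \nabla m\cdot n&=&0&\text{on }\partial\Om,\\[3pt]
0\le m\le1,\qquad \int_\Om m\dd x&=&1,&
\end{array}\right.
\end{equation}
where $\lambda\in\R$ and $\mu$, $p$ are non-negative measures, concentrated in a suitable sense on $\{m=0\}$ and $\{m=1\}$, respectively.

The proof in \cite{MS15} starts from a problem of Benamou-Brenier type, recalled in Subsection \ref{sub:P}, and has two parts. (We use the numbering of the arXiv version.)

\smallskip
{\it Case $q>d$} \cite[Corollary 4.2]{MS15}. One computes the conjugate and the subdifferential of the Benamou-Brenier functional on $W^{1,q}\times L^q$, verifies a constraint qualification, and applies an abstract multiplier rule. The continuity of $m$ is essential.

\smallskip
{\it Case $1<q\le d$} \cite[Theorem 5.2]{MS15}. One regularizes the problem so as to be in the first case and passes to the limit. This requires the fractional estimates of Mingione \cite{Min}, almost everywhere convergence of the gradients, and a defect measure. The concentration of $\mu$ and $p$ is obtained in a weak form.

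\smallskip
The later paper \cite{MS18} allows more general Hamiltonians and couplings and shows that $\mu=0$. It follows the method of the first case and is restricted to $q>d$.

Theorem \ref{thm:main} below contains both statements of \cite{MS15}. Its proof takes no result from that paper. Besides elementary facts on measures and Sobolev spaces, it uses the classical saddle point theorem on bounded convex sets and the $L^q$ estimate for the linear Neumann problem, which the earlier proofs need as well. Two observations account for the simplification. First, if the constraint $0\le m\le1$ is kept in the set of strategies and the momentum variable is left out, the Lagrangian is finite and differentiable, and a saddle point provides $m$, $u$ and $\lambda$ together. Second, the inequality which shows that the residual of the Hamilton-Jacobi equation is a measure is already the weak concentration property (Lemma \ref{lem:jordan}).

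Several ingredients come from earlier work. Up to sign and an integration by parts, our Lagrangian is the payoff of the zero-sum game of Cirant and Nurbekyan \cite{CN}, who consider it for smooth functions and do not address the existence of weak solutions. Working directly with the pair $(m,u)$ is also the principle of the monotonicity method \cite{FG,FGU}, which proceeds by regularization and was applied to evolutive problems with density constraints in \cite{FGT}. Minimax theorems have been used to identify minimizers of Benamou-Brenier problems with solutions of MFG systems, for instance in \cite{CCDNV}. Restriction to large balls is a standard device \cite[Chapter VI]{ET}, and our comparison with the constants $0$ and $1$ is the counterpart of the test functions $m_\varepsilon$ and $1-m_\varepsilon$ in the proof of \cite[Theorem 5.2]{MS15}.

Section \ref{sec:prel} collects the tools. The saddle point is constructed in Section \ref{sec:saddle}. In Section \ref{sec:main} we deduce the existence theorem, and then recover the link with the optimization problem of \cite{MS15}. Section \ref{sec:fan}, which is a complement, removes the monotonicity of $f$. The Appendix contains a linear regularity lemma. We do not revisit the auxiliary results of \cite{MS15} on the subdifferential, the dual problem, uniqueness and interior regularity.

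\section{Notations and preliminary results}\label{sec:prel}

The norm of $L^r(\Om)$ is denoted by $\|\cdot\|_r$, and $\fM_+(\oOm)$ is the set of finite non-negative Radon measures on $\oOm$. We write $W^{1,r}_\diamond(\Om)$ for the functions of $W^{1,r}(\Om)$ with zero mean on each of the finitely many connected components of $\Om$. By Poincar\'e's inequality, $\|\nabla\cdot\|_r$ is an equivalent norm on this space.

We quote two classical results.

\begin{theorem}[{\cite[Chapter VI, Proposition 2.1]{ET}}]\label{thm:minimax}
Let $A$ and $B$ be non-empty, closed, bounded, convex subsets of reflexive Banach spaces. Let $L:A\times B\to\R$ be convex and lower semicontinuous in the first variable, and concave and upper semicontinuous in the second. Then there is $(\bar a,\bar b)\in A\times B$ with $L(\bar a,b)\le L(\bar a,\bar b)\le L(a,\bar b)$ for all $(a,b)\in A\times B$.
\end{theorem}

\begin{theorem}[\cite{FM,SS}]\label{thm:neumann}
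Let $1<r<\infty$ and $r':=r/(r-1)$. For every $\xi\in L^r(\Om)^d$ there is $z\in W^{1,r}(\Om)$ such that
\[
\int_\Om\nabla z\cdot\nabla\varphi\dd x=\int_\Om\xi\cdot\nabla\varphi\dd x\qquad\forall\,\varphi\in W^{1,r'}(\Om).
\]
Every such $z$ satisfies $\|\nabla z\|_r\le C_r\|\xi\|_r$, where $C_r$ depends only on $r$ and $\Om$.
\end{theorem}

The measures $\mu$ and $p$ will be produced by the following elementary lemma.

\begin{lemma}\label{lem:jordan}
Let $S:C^1(\oOm)\to\R$ be linear, and let $c\in\R$ be such that $S(\varphi)\ge c$ whenever $0\le\varphi\le1$. Then there are $\mu,p\in\fM_+(\oOm)$ such that
\[
S(\varphi)=\int_{\oOm}\varphi\dd(\mu-p)\quad\forall\,\varphi\in C^1(\oOm),\qquad\text{and}\qquad p(\oOm)+c\le0 .
\]
\end{lemma}

\begin{proof}
If $|\varphi|\le1$, the hypothesis applied to $(1-\varphi)/2$ gives $S(\varphi)\le S(1)-2c$. Since $C^1(\oOm)$ is dense in $C(\oOm)$, Riesz's theorem represents $S$ by a signed measure of total variation at most $S(1)-2c$. For its Jordan decomposition $\mu-p$, this bound reads
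\[
\mu(\oOm)+p(\oOm)\le\mu(\oOm)-p(\oOm)-2c .\qedhere
\]
\end{proof}

\section{The saddle point problem}\label{sec:saddle}

Let $\cK:=\{m\in W^{1,q}(\Om)\;;\;0\le m\le1\text{ a.e.}\}$. On $\cK\times W^{1,q'}_\diamond(\Om)\times\R$ we define
\begin{equation}\label{lagr}
\fL(m,u,\lambda):=\int_\Om\big[F(x,m)-mH(\nabla u)-\nabla m\cdot\nabla u\big]\dd x+\lambda\Big(\int_\Om m\dd x-1\Big).
\end{equation}
By \eqref{M}, $\int_\Om|F(x,m)|\dd x\le M$ for $m\in\cK$. The function $\fL$ is finite. It is convex in $m$ and, by dominated convergence, continuous in $m$. It is concave, continuous and G\^ateaux differentiable in $(u,\lambda)$. Its derivative in $m$ is given by the linear form
\begin{equation}\label{S}
S(\varphi):=\int_\Om\Big[\big(f(x,m)+\lambda-H(\nabla u)\big)\varphi-\nabla u\cdot\nabla\varphi\Big]\dd x,\qquad\varphi\in W^{1,q}(\Om)\cap L^\infty(\Om),
\end{equation}
which depends on $(m,u,\lambda)$. More precisely, for $\rho\in\cK$, dominated convergence shows that $t\mapsto\fL(m+t(\rho-m),u,\lambda)$ has right derivative $S(\rho-m)$ at $t=0$.

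\begin{theorem}\label{thm:saddle}
There is $(m,u,\lambda)\in\cK\times W^{1,q'}_\diamond(\Om)\times\R$ such that $\int_\Om m\dd x=1$ and
\begin{align}
\int_\Om\big(\nabla m+m\nabla H(\nabla u)\big)\cdot\nabla\varphi\dd x&=0&&\forall\,\varphi\in W^{1,q'}(\Om),\label{FP}\\
S(m)&\le S(\rho)&&\forall\,\rho\in\cK.\label{VI}
\end{align}
\end{theorem}

\begin{proof}
For $R>0$, the sets
\begin{align*}
\cK_R&:=\{\rho\in\cK\;;\;\|\nabla\rho\|_q\le R\},\\
\cB_R&:=\{(v,\kappa)\in W^{1,q'}_\diamond(\Om)\times\R\;;\;\|\nabla v\|_{q'}\le R,\ |\kappa|\le R\}
\end{align*}
are non-empty, closed, bounded and convex. Theorem \ref{thm:minimax} gives $m\in\cK_R$ and $(u,\lambda)\in\cB_R$ with
\begin{equation}\label{saddle}
\fL(m,v,\kappa)\le\fL(m,u,\lambda)\le\fL(\rho,u,\lambda)\qquad\forall\,\rho\in\cK_R,\ (v,\kappa)\in\cB_R .
\end{equation}

{\it Step 1: Bounds for $u$ and $\lambda$.} We have $\fL(m,0,0)\ge-M$. Choosing $(v,\kappa)=(0,0)$ in \eqref{saddle}, first with $\rho\equiv0$ and then with $\rho\equiv1$, we obtain
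\[
-M\le-\lambda\qquad\text{and}\qquad -M\le M-\int_\Om H(\nabla u)\dd x+(|\Om|-1)\lambda .
\]
Since $|\Om|>1$ and $H\ge0$, it follows that
\[
-\frac{2M}{|\Om|-1}\le\lambda\le M\qquad\text{and}\qquad\int_\Om H(\nabla u)\dd x\le(|\Om|+1)M .
\]
Hence $|\lambda|$ and $\|\nabla u\|_{q'}$ are at most a constant $R_0$ which does not depend on $R$. From now on we fix $R>\max\{R_0,\,C_qR_0^{q'-1}\}$.

\smallskip
{\it Step 2: Variations in $(u,\lambda)$.} The point $(u,\lambda)$ is interior to $\cB_R$, so the derivative of $\fL(m,\cdot,\cdot)$ vanishes there. This gives $\int_\Om m\dd x=1$ and \eqref{FP} for $\varphi\in W^{1,q'}_\diamond(\Om)$, hence for all $\varphi\in W^{1,q'}(\Om)$, since only $\nabla\varphi$ appears.

\smallskip
{\it Step 3: Variations in $m$.} By \eqref{FP}, Theorem \ref{thm:neumann} and $0\le m\le1$,
\[
\|\nabla m\|_q\le C_q\|m\nabla H(\nabla u)\|_q\le C_q\|\nabla u\|_{q'}^{q'-1}<R .
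\]
Thus, for any $\rho\in\cK$, we have $m+t(\rho-m)\in\cK_R$ for small $t>0$. The second inequality in \eqref{saddle} then yields $S(\rho-m)\ge0$.
\end{proof}

\section{Existence and characterization of the solutions}\label{sec:main}

Following \cite{MS15}, we call
\[
(m,u,p,\mu,\lambda)\in\cK\times W^{1,q'}_\diamond(\Om)\times\fM_+(\oOm)\times\fM_+(\oOm)\times\R
\]
a {\it weak solution} of \eqref{MFG} if it has the following three properties.
\begin{itemize}
\item[(i)] For all $\varphi\in C^1(\oOm)$,
\begin{equation}\label{HJ}
\int_\Om\nabla u\cdot\nabla\varphi\dd x+\int_\Om\big(H(\nabla u)-\lambda\big)\varphi\dd x+\int_{\oOm}\varphi\dd(\mu-p)=\int_\Om f(x,m)\varphi\dd x .
\end{equation}
\item[(ii)] $\int_\Om m\dd x=1$, and \eqref{FP} holds for all $\varphi\in C^1(\oOm)$ (equivalently, by density, for all $\varphi\in W^{1,q'}(\Om)$).
\item[(iii)] The {\it weak concentration property}
\begin{equation}\label{conc}
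p(\oOm)+\langle\mu-p,m\rangle\le0
\end{equation}
holds, where by definition
\[
\langle\mu-p,m\rangle:=\lambda+\int_\Om\big[f(x,m)-H(\nabla u)\big]m\dd x-\int_\Om\nabla m\cdot\nabla u\dd x .
\]
\end{itemize}
As in \cite{MS15}, the boundary conditions are encoded in the choice of test functions. In the notation \eqref{S}, equation \eqref{HJ} says that $S(\varphi)=\int_{\oOm}\varphi\dd(\mu-p)$. Moreover $\langle\mu-p,m\rangle=S(m)$, because $m$ has unit mass.

\begin{theorem}\label{thm:main}
For every $q>1$, system \eqref{MFG} has a weak solution. If $q>d$, every weak solution satisfies in addition $m\in C(\oOm)$,
\[
\spt(\mu)\subseteq\{m=0\},\qquad\spt(p)\subseteq\{m=1\},
\]
and $u\in W^{1,s}_\diamond(\Om)$ for all $s\in[1,d/(d-1)[$.
\end{theorem}

\begin{proof}
Take $(m,u,\lambda)$ from Theorem \ref{thm:saddle}, so that (ii) holds. By \eqref{VI}, Lemma \ref{lem:jordan} applies to $S$ with $c=S(m)$. Its two conclusions are (i) and (iii).

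Now let $q>d$, so that $W^{1,q}(\Om)\hookrightarrow C(\oOm)$, and consider any weak solution. By density, \eqref{HJ} holds for all $\varphi\in W^{1,q}(\Om)$. With $\varphi=m$, it turns \eqref{conc} into
\[
\int_{\oOm}m\dd\mu+\int_{\oOm}(1-m)\dd p\le0 .
\]
Both integrands are continuous and non-negative, which proves the two inclusions. Finally, \eqref{HJ} gives $\int_\Om\nabla u\cdot\nabla\varphi\dd x\le C\|\varphi\|_\infty$ for all $\varphi\in W^{1,q}(\Om)$, and the regularity of $u$ follows from Lemma \ref{lem:reg}.
\end{proof}

\subsection{The optimization problem}\label{sub:P}

The variational interpretation of \eqref{MFG} can be recovered afterwards, for all $q>1$. Set $\ell_q(a,b):=|b|^q/(qa^{q-1})$ if $a>0$, $\ell_q(0,0):=0$, and $\ell_q(a,b):=+\infty$ otherwise. The problem studied in \cite{MS15} is
\begin{equation}\label{P}\tag{$P_q$}
\min\ \cJ_q(\rho,w):=\int_\Om\big[\ell_q(\rho,w)+F(x,\rho)\big]\dd x
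\end{equation}
among the pairs $(\rho,w)\in\cK\times L^q(\Om)^d$ such that $\int_\Om\rho\dd x=1$ and $\int_\Om(\nabla\rho-w)\cdot\nabla\varphi\dd x=0$ for all $\varphi\in W^{1,q'}(\Om)$.

\begin{proposition}
Let $(m,u,p,\mu,\lambda)$ be a weak solution of \eqref{MFG}. Then equality holds in \eqref{conc}, and $(m,-m\nabla H(\nabla u))$ solves \eqref{P}. Conversely, if $(\rho,w)$ solves \eqref{P}, then $w=-\rho\nabla H(\nabla u)$ and $(\rho,u,p,\mu,\lambda)$ is a weak solution.
\end{proposition}

\begin{proof}
By extension, truncation and mollification, any $\rho\in\cK$ is the limit, in $W^{1,q}(\Om)$ and a.e., of functions $\rho_k\in C^1(\oOm)$ with $0\le\rho_k\le1$. Therefore
\[
S(\rho)=\lim_{k\to\infty}\int_{\oOm}\rho_k\dd(\mu-p)\ge-p(\oOm)\ge S(m).
\]
The choice $\rho=m$ gives equality in \eqref{conc}. If $(\rho,w)$ is admissible, its constraint tested with $u$ yields
\begin{align*}
\cJ_q(\rho,w)-\fL(m,u,\lambda)={}&\int_\Om\big[\ell_q(\rho,w)+w\cdot\nabla u+\rho H(\nabla u)\big]\dd x\\
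&+\int_\Om\big[F(x,\rho)-F(x,m)-f(x,m)(\rho-m)\big]\dd x+S(\rho-m).
\end{align*}
The three terms are non-negative, by Young's inequality, the convexity of $F(x,\cdot)$ and the previous display. They vanish at the admissible pair $(m,-m\nabla H(\nabla u))$, which is therefore a minimizer. They must then vanish at any minimizer $(\rho,w)$. This means, respectively, that $w=-\rho\nabla H(\nabla u)$, that $f(x,\rho)=f(x,m)$ a.e., and that $S(\rho)=S(m)$. So (i)--(iii) hold with $\rho$ in place of $m$.
\end{proof}

\section{Treating non-monotone couplings}\label{sec:fan}

The proof of Theorem \ref{thm:main} uses the monotonicity of $f$ only to obtain \eqref{saddle}. One can use instead Ky Fan's inequality \cite{Fan}: {\it if $X$ is a non-empty compact convex subset of a Hausdorff topological vector space, and $\Phi:X\times X\to\R$ is lower semicontinuous in the first variable, concave in the second and zero on the diagonal, then there is $\bar a\in X$ with $\Phi(\bar a,b)\le0$ for all $b\in X$.} For $q>d$, non-monotone couplings were already covered in \cite{MS18}.

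\begin{proposition}
Theorem \ref{thm:main} holds for every continuous $f$ satisfying \eqref{M}.
\end{proposition}

\begin{proof}
For $m\in\cK$, let $\fL_m(\rho,v,\kappa)$ be defined as $\fL(\rho,v,\kappa)$, with $f(x,m)\rho$ in place of $F(x,\rho)$. The set $X:=\cK_R\times\cB_R$ is compact and metrizable for the weak topology. Put
\[
\Phi\big((m,u,\lambda),(\rho,v,\kappa)\big):=\fL_m(m,v,\kappa)-\fL_m(\rho,u,\lambda).
\]
This function is concave in $(\rho,v,\kappa)$ and zero on the diagonal. It is weakly lower semicontinuous in $(m,u,\lambda)$. Indeed, the term $\int_\Om f(x,m)(m-\rho)\dd x$ is weakly continuous by Rellich's theorem and dominated convergence, and the remainder is convex and strongly continuous. Hence there is $(m,u,\lambda)\in X$ with $\fL_m(m,v,\kappa)\le\fL_m(\rho,u,\lambda)$ for all $(\rho,v,\kappa)\in X$, which is \eqref{saddle} for $\fL_m$. We have $\int_\Om|f(x,m)\rho|\dd x\le M$ for $\rho\in\cK$, and the derivative of $\fL_m(\cdot,u,\lambda)$ is $S$. So Steps 1--3 of Theorem \ref{thm:saddle} and the proof of Theorem \ref{thm:main} apply unchanged.
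\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

For completeness we include the duality argument, due to Stampacchia \cite{Sta}, which gives the additional integrability of $\nabla u$ when $q>d$.

\begin{lemma}\label{lem:reg}
Let $q>d$ and $u\in W^{1,q'}(\Om)$. Suppose that $\int_\Om\nabla u\cdot\nabla\varphi\dd x\le C\|\varphi\|_\infty$ for all $\varphi\in W^{1,q}(\Om)$. Then $u\in W^{1,s}(\Om)$ for all $s\in[1,d/(d-1)[$.
\end{lemma}

\begin{proof}
We may assume $q'<s<d/(d-1)$, so that $r:=s/(s-1)\in\,]d,q[$. Given $\xi\in C_c^\infty(\Om)^d$, let $z\in W^{1,q}_\diamond(\Om)$ be provided by Theorem \ref{thm:neumann} with exponent $q$. The same theorem with exponent $r$ gives $\|\nabla z\|_r\le C_r\|\xi\|_r$. Testing the equation for $z$ with $u$, and using the inequalities of Morrey and Poincar\'e, we get
\[
\int_\Om\xi\cdot\nabla u\dd x=\int_\Om\nabla z\cdot\nabla u\dd x\le C\|z\|_\infty\le C'\|\nabla z\|_r\le C'C_r\|\xi\|_r .
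\]
Thus $\nabla u\in L^s(\Om)^d$. Moreover $u\in W^{1,1}(\Om)\subset L^{d/(d-1)}(\Om)\subset L^s(\Om)$.
\end{proof}

\end{document}
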